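\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bk{{\Bbbk}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bS{{\mathbb S}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cR{{\mathcal R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fp{{\mathfrak p}}
\newcommand\hX{{\widehat X}}
\newcommand\tG{{\widetilde G}}
\newcommand\tg{{\widetilde{\mathfrak g}}}
\newcommand\opJ{\operatorname{J}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sym{\operatorname{Sym}}

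\title[Self-dual toric and horospherical varieties]{Self-dual toric and horospherical varieties in arbitrary embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X\subset\bP^N$ be a projective variety over an algebraically closed field of characteristic $0$. Assume that $X$ is toric, or more generally horospherical, as an abstract variety. It need not be normal, and the embedding need not be equivariant. We prove that, with the single exception of the plane nodal cubic, $X$ is self-dual if and only if $X$ and $X^*$ have the same dimension and span subspaces of the same dimension, and we list all the self-dual ones. For normal toric varieties the criterion holds in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The hyperplanes tangent to a projective variety $X\subset\bP^N$ at its smooth points fill a dense subset of the dual variety $X^*$. One calls $X$ \emph{self-dual} when some linear isomorphism carries $X$ onto $X^*$. Writing $\langle X\rangle$ for the linear span of $X$, an obvious necessary condition is
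\begin{equation}\label{eq:D}
\dim X=\dim X^*\quad\text{and}\quad \dim\langle X\rangle=\dim\langle X^*\rangle. \tag{D}
\end{equation}
It is far from sufficient, since all non linear plane curves satisfy it.

Bourel, Dickenstein and Rittatore proved that \eqref{eq:D} is sufficient for \emph{equivariantly embedded} toric varieties in characteristic $0$, and they translated it into a condition on the Gale dual of the weights \cite[Theorems 3.7 and 4.4]{BDR}. They also pointed out that the criterion can fail for other embeddings, already for plane curves.

In this paper we remove the hypothesis on the embedding, and we replace the torus by any connected reductive group. We consider all projective varieties which are \emph{horospherical} as abstract varieties (Definition~\ref{def:horo}). This class contains the toric varieties and the flag varieties. We do not assume that they are normal, or that the action extends to $\bP^N$. Our main result, Theorem~\ref{thm:main}, says that in characteristic $0$ \emph{the plane nodal cubic is the only horospherical variety which satisfies \eqref{eq:D} and is not self-dual}.

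We also classify the self-dual horospherical varieties (Theorem~\ref{thm:list}). They are the joins of the self-dual toric varieties of \cite{BDR} with any number of smooth quadrics, Grassmannians $\Gr(2,5)\subset\bP^9$ and spinor varieties $\bS_{10}\subset\bP^{15}$. Moreover, every self-dual embedding of a toric variety is projectively equivalent to an equivariant one.

Both results rest on an inequality. Zak proved that $\dim X^*\ge\dim X$ for smooth non linear $X$ \cite{Za}. For singular varieties this fails, even if cones are excluded. We show that it holds for every horospherical variety which is not a cone, in any embedding, and that in dimension at least two equality forces the action to be linear (Theorem~\ref{thm:ineq}).

After \cite{BDR}, Dickenstein and Piene extended the toric criterion to higher order duals \cite{DP}. The dimension of the dual of a toric variety, computed tropically in \cite{DFS}, was expressed through Cayley decompositions by Furukawa and Ito \cite{FI}. The different formulas are compared by Cattani and Dickenstein \cite{CD} and by Selyanin \cite{Se}. All these papers concern equivariant embeddings of toric varieties. For equivariantly embedded flag varieties the dimension of the dual is known from the work of Knop and Menzel \cite{KM} and of Snow \cite{Sn}, which we use in the classification. For smooth varieties with small duals see \cite{Ein,Fe}, and for self-dual orbit closures of a different kind see \cite{PT}.

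The restriction on the characteristic can also be removed for toric varieties which are normal or equivariantly embedded (Theorem~\ref{thm:charp}). We do not treat other horospherical varieties in positive characteristic. Three further extensions of the criterion are false: to spherical varieties, to torus actions of complexity one, and to non normal toric surfaces in characteristic $2$.

Section~\ref{sec:prelim} fixes the notation and writes any horospherical variety as a projection of an equivariantly embedded one. Section~\ref{sec:dim} contains the inequality and the criterion, and Section~\ref{sec:weights} the classification. Section~\ref{sec:charp} deals with positive characteristic. The counterexamples are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\bk$, of characteristic $0$ except in Section~\ref{sec:charp} and Example~\ref{ex:char2}. Varieties are irreducible and reduced.

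\subsection{Dual varieties, joins and cones}\label{sec:dual}

Let $X\subset\bP(E)$ be a projective variety, with affine cone $\hX\subset E$. Throughout, $n=\dim X$ and $N=\dim\bP(E)$. The \emph{defect} of $X$ is $\delta=N-1-\dim X^*$. We denote by
\[
c(X)=\dim\langle X\rangle-\dim X
\]
the codimension of $X$ in its span. The \emph{vertex} of $X$ is the largest subspace $E_0\subset E$ with $\hX+E_0=\hX$, and $X$ is a \emph{cone} if $E_0\neq0$.

We use the reflexivity theorem $X^{**}=X$ and the following standard consequences \cite[Chapter 1]{Te}. First, $\langle X^*\rangle=\bP(E_0^\perp)$. Thus, if $h=\dim E_0$,
\begin{equation}\label{eq:c}
c(X^*)=\delta+1-h.
\end{equation}
Second, let $\xi\in\hX^*$ be general. The closure $Z_\xi$ of the set of smooth points $x\in\hX$ with $\xi(T_x\hX)=0$ is a vector subspace of dimension $\delta+1$, called the \emph{contact locus}. A general contact locus meets any given dense open subset of $\hX$. If $X$ is not linear, then $\delta\le n-1$.

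The \emph{join} of $X_1\subset\bP(E_1)$ and $X_2\subset\bP(E_2)$ is the variety $\opJ(X_1,X_2)\subset\bP(E_1\oplus E_2)$ with affine cone $\hX_1\times\hX_2$. We allow the factors $\emptyset$ and $\bP(E_i)$, which duality exchanges. From the tangent spaces of a product one reads that
\begin{equation}\label{eq:join}
\opJ(X_1,X_2)^*=\opJ(X_1^*,X_2^*).
\end{equation}
So joins of self-dual varieties are self-dual. The linear varieties satisfying \eqref{eq:D} are the subspaces $\Lambda_h=\bP^{h-1}\subset\bP^{2h-1}$, and these are self-dual. We agree that $\opJ(\Lambda_0,X)=X$.

\begin{remark}\label{rem:X0}
Let $X$ be non linear, let $k$ be the codimension of $\langle X\rangle$, and let $h=\dim E_0$. In suitable coordinates
\[
\hX=0\times\bk^h\times\hX_0\subset\bk^k\times\bk^h\times E_1,
\]
where $X_0\subset\bP(E_1)$ is non degenerate and not a cone. By \eqref{eq:join},
\[
c(X)-c(X^*)=\dim X_0^*-\dim X_0.
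\]
In particular this number does not change if $\bP(E)$ is replaced by $\langle X\rangle$. Condition \eqref{eq:D} holds if and only if $h=k$ and $\dim X_0=\dim X_0^*$, and then $X=\opJ(\Lambda_h,X_0)$.
\end{remark}

\subsection{Horospherical varieties}

Let $G$ be a connected reductive group and $B=TU$ a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. Lie algebras are denoted by gothic letters.

\begin{definition}\label{def:horo}
A variety $X$ is \emph{horospherical} if such a group $G$ acts on it with a dense orbit containing a point fixed by $U$. It is \emph{toric} if $G$ can be taken to be a torus.
\end{definition}

A \emph{configuration} is a set $A=\{\lambda_1,\dots,\lambda_r\}$ of distinct dominant weights. Let $V_i$ be the simple module of highest weight $\lambda_i$, and $v_i\in V_i$ a highest weight vector. We put
\[
V=\bigoplus_i V_i,\qquad v=\sum_i v_i,\qquad X_A=\overline{G[v]}\subset\bP(V).
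\]
Adding a factor $\bk^*$ to $G$, we always assume that $G$ contains the homotheties of $V$. Then $\hX_A=\overline{Gv}$. These cones were studied by Vinberg and Popov \cite{VP}. For $G=T$ we get the varieties of \cite{BDR} without repeated weights.

The submodules of $V$ are the partial sums of the $V_i$, so $X_A$ is non degenerate. Conversely, if the orbit of a $U$-fixed point spans a projective $G$-module, then its closure is some $X_A$. To see this, decompose a vector representing the point into $T$-eigenvectors.

There is a second action of $T$ on $V$, in which $t$ acts on all of $V_i$ by the scalar $\lambda_i(t)$. It commutes with $G$ and agrees with the first action on $v$. Hence $\tG=G\times T$ acts on $V$ with $\tG v=Gv$, and it preserves $X_A$ and $X_A^*$.

\subsection{The equivariant model of an embedding}

In the next lemma $E$ is not assumed to be a $G$-module.

\begin{lemma}\label{lem:model}
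Let $X\subset\bP(E)$ be a non degenerate, non linear horospherical $G$-variety. After replacing $G$ by the product of a finite cover with $\bk^*$, there are a configuration $A$ and a linear surjection $\pi:V\to E$ with the following properties.
\begin{enumerate}
\item $\hX_A\cap\ker\pi=0$, and the induced morphism $X_A\to X$ is finite, birational and $G$-equivariant.
\item $\bigcap_{g\in G}\ker(\pi g)=0$.
\item For general $\xi\in\hX^*$ there is a vector subspace $L_\xi\subset\hX_A$ which $\pi$ maps isomorphically onto $Z_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action lifts to the normalization $\nu:X^\nu\to X$. Passing to a finite cover, assume that $G$ is a product of a torus and simply connected simple groups. Then every line bundle on a normal $G$-variety can be linearized \cite[2.4]{KKLV}. Let $V^\vee$ be the submodule of $H^0(X^\nu,\nu^*\cO(1))$ generated by $E^\vee$, and let $\pi$ be the transpose of the inclusion. This gives (2). The image of the equivariant morphism $X^\nu\to\bP(V)$ is non degenerate and horospherical, so it is some $X_A$. The composition $X^\nu\to X_A\to X$ is $\nu$, which gives (1).

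The map $\hX_A\to\hX$ is also finite and birational, and $Z_\xi$ meets the open set over which it is an isomorphism. Let $L_\xi$ be the strict transform of $Z_\xi$. The map $L_\xi\to Z_\xi$ is finite and birational with smooth target, hence an isomorphism. Its inverse is a morphism $Z_\xi\to V$ which is homogeneous of degree one, that is, a linear map.
\end{proof}

We call $(X_A,\pi)$ the \emph{equivariant model} of $X$.

\section{Characterization of self-duality in terms of dimensions}\label{sec:dim}

We first treat the varieties $X_A$. We then show that, apart from plane curves, condition \eqref{eq:D} forces $\pi$ to be an isomorphism.

\subsection{Equivariant embeddings}

Let $v_i^\vee\in V_i^\vee$ be the lowest weight vector with $v_i^\vee(v_i)=1$. For $p\in(\bk^*)^r$ put $\xi_p=\sum_i p_iv_i^\vee$. The following limit is a form of the horospherical contraction of \cite{Po}.

\begin{lemma}\label{lem:limit}
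If $\xi\in V^\vee$ is non zero on every $V_i$, then $\overline{\tG\xi}$ contains some $\xi_p$. For every $p$ there is a linear isomorphism $V\to V^\vee$ which maps $\hX_A$ onto $\overline{G\xi_p}$.
\end{lemma}

\begin{proof}
None of the functions $g\mapsto\xi(gv_i)$ is zero, because $V_i$ is simple. After translating $\xi$ we may thus assume that $p_i=\xi(v_i)\ne0$ for all $i$. Let $\gamma$ be a one parameter subgroup of $T$ which is negative on the positive roots. The element $(\gamma(s),\gamma(s)^{-1})\in\tG$ acts on the subspace of $V_i$ of weight $\lambda_i-\beta$ by $s^{-\langle\beta,\gamma\rangle}$. As $s\to0$ it tends to the projection onto $\bigoplus_i\bk v_i$, and its composition with $\xi$ tends to $\xi_p$.

Let $\vartheta$ be a Chevalley involution of $G$, with $\vartheta(t)=t^{-1}$ on $T$. For the action twisted by $\vartheta$, the module $V_i^\vee$ has highest weight $\lambda_i$ and highest weight vector $v_i^\vee$. So there is an isomorphism $\varphi:V\to V^\vee$ with $\varphi(v_i)=p_iv_i^\vee$ and $\varphi(gx)=\vartheta(g)\varphi(x)$.
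\end{proof}

For $G=T$, the next statement is \cite[Lemma 3.1 and Theorem 3.3]{BDR}.

\begin{theorem}\label{thm:equiv}
If $X_A$ is not a cone, then $\dim X_A^*\ge\dim X_A$. If equality holds, then $\hX_A^*=\overline{G\xi_p}$ for some $p$, and $X_A$ is self-dual.
\end{theorem}

\begin{proof}
The variety $X_A^*$ is non degenerate, so its general point is non zero on every $V_i$. Being closed and $\tG$-stable, $\hX_A^*$ contains some $\overline{G\xi_p}$, which is a linear copy of $\hX_A$.
\end{proof}

To deal with projections of $X_A$ we need information on special hyperplanes. For any $\xi\in V^\vee$, let $V_\xi$ be the sum of the $V_i$ on which $\xi$ vanishes, and let
\[
\Pi_\xi=\{z\in V:\ \xi(\tg z)=0\}.
\]
This vector subspace contains every point of $\hX_A$ at which $\xi$ is tangent.

\begin{lemma}\label{lem:transv}
For every $\xi\in V^\vee$ there exists $x\in Gv$ such that $\Pi_\xi\cap\fg x\subset V_\xi$.
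\end{lemma}

\begin{proof}
Passing to $V/V_\xi$, we may assume that $V_\xi=0$. For fixed $x$, the condition $\Pi_\xi\cap\fg x=0$ says that a linear map $\fg x\to\tg^\vee$, depending linearly on $\xi$, is injective. So the forms which satisfy it for some $x\in Gv$ make up an open $\tG$-stable set. By Lemma~\ref{lem:limit} we may assume that $\xi=\xi_p$.

Take $x=tv$ with $t\in T$ general. For each positive root $\beta$ choose root vectors $e_\beta,f_\beta$ with $[e_\beta,f_\beta]=\beta^\vee$. Let
\[
z=ax+\sum_{\beta>0}c_\beta f_\beta x\in\Pi_\xi\cap\fg x,\qquad a\in\ft,\ c_\beta\in\bk.
\]
Comparing weights in each $V_i$ gives
\[
0=\xi_p(e_\beta z)=c_\beta\sum_i p_i\langle\lambda_i,\beta^\vee\rangle\lambda_i(t).
\]
Distinct characters are linearly independent. Hence either $c_\beta=0$, or $\langle\lambda_i,\beta^\vee\rangle=0$ for all $i$, in which case $f_\beta x=0$. Thus $z=ax$, and $a$ lies in the kernel of the bilinear form
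\[
(a,a')\mapsto\xi_p(a'ax)=\sum_ip_i\lambda_i(t)\,d\lambda_i(a)\,d\lambda_i(a')
\]
on $\ft$. It remains to see that the induced form on $\ft'=\ft/\bigcap_i\ker d\lambda_i$ is non degenerate, since then $ax=0$.

By the Cauchy--Binet formula its determinant is
\[
\sum_I\Delta_I^2\prod_{i\in I}p_i\lambda_i(t),
\]
where $I$ runs over the sets for which $(d\lambda_i)_{i\in I}$ is a basis of the dual of $\ft'$, and $\Delta_I\neq0$ is the corresponding minor. Choose a real linear function on the character lattice which takes distinct values on the $\lambda_i$. By the exchange property, exactly one basis $I$ maximizes the sum of these values. The character $\prod_{i\in I}\lambda_i(t)$ therefore occurs only once, and the determinant is a non zero function of $t$.
\end{proof}

\subsection{Projections and secant varieties}

In this subsection $X\subset\bP(E)$ is as in Lemma~\ref{lem:model}, with equivariant model $(X_A,\pi)$. We write
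\[
\Sigma=\overline{\hX_A+\hX_A}\subset V
\]
for the cone over the secant variety of $X_A$. The use of the join in the next proof comes from the connectedness theorem of Fulton and Hansen \cite{FL}. We need to control nilpotents as well, and a vanishing theorem does this.

\begin{proposition}\label{prop:secant}
If $X$ is normal, or if $2n>N$, then $\Sigma\cap\ker\pi=0$.
\end{proposition}

\begin{proof}
If $X$ is normal, then $X_A\to X$ is an isomorphism. So $\bP(\ker\pi)$ meets no line through two distinct points of $X_A$, and no embedded Zariski tangent space. The union of these lines and spaces contains $\bP(\Sigma)$.

Assume now that $2n>N$. The join $\opJ(X_A,X_A)\subset\bP(V\oplus V)$ has dimension $2n+1$. Let $R$ be a projective resolution of it, $H$ the pull-back of the hyperplane class, and
\[
y,y'\in H^0(R,V\otimes\cO_R(H))
\]
the two components of the tautological section. We choose $R$ so that the zero scheme of $\pi(y-y')$ is a divisor $D$. Dividing $\pi(y-y')$ by the equation of $D$, we get a morphism $\psi:R\to\bP(E)$ with $\psi^*\cO(1)=\cO_R(H-D)$.

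We claim that $H^0(D,\cO_D)=\bk$. The divisor $H$ is nef and big, and it remains so after adding any non negative multiple of $H-D$. Hence $R^i\psi_*\cO_R(K_R+H)=0$ for $i>0$, by Kawamata--Viehweg vanishing \cite[Theorem 4.3.1 and Lemma 4.3.10]{La}. By Serre duality,
\[
H^1(R,\cO_R(-D))^\vee=H^{2n}(R,\cO_R(K_R+D))=H^{2n}\bigl(\bP(E),\psi_*\cO_R(K_R+H)\otimes\cO(-1)\bigr).
\]
The last group is zero because $2n>N$. So every global function on $D$ extends to $R$. Moreover $D$ is not empty, as it contains the points where $y=y'$. This proves the claim.

On the scheme $D$ we have $\pi y=\pi y'$. Since $\hX_A\cap\ker\pi=0$, neither $y$ nor $y'$ vanishes at a point of $D$. So they define two morphisms $D\to X_A$ which have the same composition with $X_A\to X$. Let $g\in G$. Composing further with the automorphism $g$ of $X$, and using equivariance, we see that $\pi gy$ and $\pi gy'$ define the same morphism $D\to\bP(E)$. Therefore $\pi gy'=u\,\pi gy$ on $D$, for a unit $u\in H^0(D,\cO_D)$. By the claim $u$ is a constant, and evaluating at a point where $y=y'$ gives $u=1$.

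By Lemma~\ref{lem:model}(2), the section $y-y'$ itself vanishes on the scheme $D$. Dividing it by the equation of $D$, we obtain a section $\sigma$ of $V\otimes\cO_R(H-D)$ such that $\pi\sigma$ vanishes nowhere. It defines a morphism $R\to\bP(V)\setminus\bP(\ker\pi)$. Outside $D$ this morphism is $[y-y']$, so its image, which is closed in $\bP(V)$, is $\bP(\Sigma)$.
\end{proof}

Next we join a contact locus to the variety, as in the proof of Zak's theorem on tangencies \cite{Za}. Lemma~\ref{lem:transv} takes the place of smoothness.

\begin{proposition}\label{prop:rigid}
Assume that $\Sigma\cap\ker\pi=0$. Then $c(X^*)\le c(X)$, and if equality holds, $\pi$ is an isomorphism.
\end{proposition}

\begin{proof}
The hypothesis gives $\dim\Sigma\le N+1$. Let $\xi\in\hX^*$ be general, and put $\eta=\xi\circ\pi$ and $L=L_\xi$. For general $z\in L$ we have $\pi(\tg z)\subset T_{\pi z}\hX\subset\ker\xi$. Hence $L\subset\Pi_\eta$. Since $\hX^*$ spans $E_0^\perp$ and $\xi$ is general, $\eta$ vanishes on $V_i$ only if $\pi(V_i)\subset E_0$. So $\pi(V_\eta)\subset E_0$.

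Let $x\in Gv$ be given by Lemma~\ref{lem:transv} for $\eta$. As $\pi$ is injective on $L$,
\[
\dim(L\cap\fg x)\le\dim(L\cap V_\eta)\le\dim E_0=h.
\]
The differential of the addition map $L\times Gv\to V$ at $(0,x)$ has image $L+\fg x$, of dimension at least $(\delta+1)+(n+1)-h$. By \eqref{eq:c},
\[
c(X^*)+n+1\le\dim\overline{L+\hX_A}\le\dim\Sigma\le N+1=c(X)+n+1.
\]

If $c(X^*)=c(X)$, then $\Sigma=\overline{L+\hX_A}$, and so $L+\Sigma=\Sigma$. It follows that
\[
\Sigma+\hX_A\subset\overline{L+\hX_A+\hX_A}\subset\overline{L+\Sigma}=\Sigma.
\]
Since $\hX_A$ spans $V$, we get $\Sigma=V$. Hence $\ker\pi=0$.
\end{proof}

\subsection{Developable varieties and plane curves}

When $N\ge2n$, the equality $c(X^*)=c(X)$ requires $\delta=n-1$. The next two lemmas settle this case.

\begin{lemma}\label{lem:devel}
Let $X\subset\bP(E)$ be a non degenerate, non linear horospherical variety with $n\ge2$ and $\delta=n-1$. Then $X$ is a cone.
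\end{lemma}

\begin{proof}
Let $(X_A,\pi)$ be the equivariant model. By Lemma~\ref{lem:model}(3), some irreducible component $C_0$ of the space of $(n-1)$-planes in $X_A$ contains a lift of the general contact locus. These planes cover $X_A$. If $\dim C_0\ge2$, infinitely many of them pass through a general point of $X_A$. Then $X_A$ lies in its tangent space at that point, and $X$ is linear. So $C_0$ is a curve. It is stable under the connected group $G$.

Let $C$ be the normalization of $C_0$, and $\cE\subset V\otimes\cO_C$ the tautological bundle, of rank $n$. It is $G$-equivariant, and so is the morphism $\rho:\bP(\cE)\to X_A\to X$, where $\bP(\cE)$ is the bundle of lines in $\cE$. Through $\pi$ we also regard $\cE$ as a subbundle of $E\otimes\cO_C$. Differentiation of sections gives an $\cO_C$-linear map
\[
\theta:\cE\to\bigl((E\otimes\cO_C)/\cE\bigr)\otimes\Omega_C,
\]
which is not zero because the planes move.

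\emph{Step 1: $\theta$ has rank one.} A general fiber of the map $[\xi]\mapsto Z_\xi$ has dimension $\dim X^*-1=N-n-1$. Let $Z$ be the corresponding contact locus and $z\in Z$ a smooth point of $\hX$. The fiber lies in the projective space of hyperplanes containing $T_z\hX$, which has the same dimension. Hence $T_z\hX$ does not depend on $z$. This space contains $Z$ with codimension one, and it contains the derivative of any local section of $\cE$ through $z$. So $\theta$ has generic rank one, and $\cF=\ker\theta$ is a subbundle of $\cE$ of rank $n-1\ge1$.

\emph{Step 2: $\cF$ is $G$-stable.} The differential of $\rho$ fails to be injective at $[e]$ exactly when $\theta(e)=0$. The set of these points is $G$-stable, because $\rho$ is equivariant. Its only irreducible component which dominates $C$ is $\bP(\cF)$.

\emph{Step 3: $\cF$ is a direct summand of $\cE$.} The total space of $\cE$ maps equivariantly onto $\hX_A$, and both have dimension $n+1$. So a point $e\in\cE_b$ over $v$, where $b\in C$, has an open orbit and is fixed by $U$. The orbit $Gb$ is dense in $C$, and the stabilizer $Q$ of $b$ has the dense orbit $Qe$ in $\cE_b$. Thus $C\cong\bP^1$, and the image of $G$ in $\operatorname{PGL}_2$ is the whole group or a maximal torus.

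In the first case $C=G/Q$, and $Q$ is a parabolic subgroup containing $U$. Its unipotent radical lies in $U$, so it fixes $e$. Being normal in $Q$, it fixes every point of $Qe$, and therefore acts trivially on $\cE_b$. So $\cE_b$ is a semisimple $Q$-module, and a $Q$-stable complement of $\cF_b$ gives a complement of $\cF$.

In the second case $Q$ is the kernel of the action on $C$, and so it is reductive. It acts on the line bundle $\cE/\cF$ by a character $\chi$. The isotypic summand $\cE_\chi$ of $\cE$ maps onto $\cE/\cF$. On its fiber over $b$ the group $Q$ acts by scalars and with a dense orbit. So $\cE_\chi$ has rank one, and $\cE=\cF\oplus\cE_\chi$.

\emph{Step 4.} By the definition of $\cF$, differentiation in $E\otimes\cO_C$ maps $\cF$ into $\cE\otimes\Omega_C$. Composing with a projection $\cE\to\cF$ we get a connection on $\cF$. Hence $\deg\cF=0$. The map from $C$ to the Grassmannian of $E$ defined by $\cF$ is then constant. So all the fibers of $\cE$ contain a fixed non zero subspace of $E$, and $X$ is a cone.
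\end{proof}

\begin{lemma}\label{lem:curves}
A horospherical curve $X\subset\bP^2$ of degree $d\ge2$ is a nodal cubic, or is projectively equivalent to some $X_A$ for a torus.
\end{lemma}

\begin{proof}
Some one parameter subgroup $\bk^*$ acts non trivially on $X$, so $X$ is rational. If $d\le3$, then $X$ is a nodal cubic or one of the curves $x_0x_2=x_1^2$, $x_0^2x_2=x_1^3$. Let $d\ge4$. Every automorphism preserves the dualizing sheaf $\cO_X(d-3)$. So the morphism
\[
\bk^*\to\operatorname{Pic}^0X,\qquad t\mapsto t^*\cO_X(1)\otimes\cO_X(-1),
\]
takes values in the finite group of $(d-3)$-torsion points, and it is trivial. Thus $\bk^*$ acts on the complete linear system $|\cO_X(1)|$, which is the system of lines. Hence the action extends to $\bP^2$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:ineq}
Let $X\subset\bP^N$ be a non linear horospherical variety, in any embedding. Then $c(X^*)\le c(X)$. In particular, $\dim X^*\ge\dim X$ if $X$ is not a cone.

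If $c(X^*)=c(X)$, then $X\subset\langle X\rangle$ is a plane nodal cubic or is projectively equivalent to some $X_A$, for a torus if $X$ is toric. If moreover $n\ge2$, the given action extends to $\langle X\rangle$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:X0} we may assume that $X$ is non degenerate. If $2n>N$, apply Propositions~\ref{prop:secant} and~\ref{prop:rigid}. If $N\ge2n$, then
\[
c(X^*)=\delta+1-h\le n\le N-n=c(X).
\]
Equality means that $h=0$, $\delta=n-1$ and $N=2n$. Then $n=1$ by Lemma~\ref{lem:devel}, and Lemma~\ref{lem:curves} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X\subset\bP^N$ be a horospherical variety, not necessarily normal and not necessarily equivariantly embedded. Assume that $X$ is not a nodal cubic in $\bP^2$. Then $X$ is self-dual if and only if $\dim X=\dim X^*$ and $\dim\langle X\rangle=\dim\langle X^*\rangle$.
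\end{theorem}

\begin{proof}
Assume \eqref{eq:D}. If $X$ is linear, it is some $\Lambda_h$. Otherwise $X=\opJ(\Lambda_h,X_0)$ as in Remark~\ref{rem:X0}, and $c(X)=c(X^*)$. If $X$ were a nodal cubic in its span, we would have $h=0$ and $N=2$. So by Theorem~\ref{thm:ineq} we may identify $X\subset\langle X\rangle$ with some $X_A\subset\bP(V)$.

The vertex of $X_A$ is a submodule of $V$, hence a sum of some of the $V_i$. Therefore $X_0=X_{A_0}$ for a subset $A_0\subset A$. This variety is not a cone and has the same dimension as its dual. By Theorem~\ref{thm:equiv} it is self-dual, and so is $X$.
\end{proof}

\section{Characterization of self-duality in terms of weights}\label{sec:weights}

By the last proof, it only remains to find the self-dual varieties $X_A$. We may assume that $G$ is a product of a torus and simply connected simple groups, and that each simple factor acts non trivially. We write $X_i=G[v_i]\subset\bP(V_i)$, and we number the fundamental weights $\omega_j$ as in Bourbaki.

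\subsection{Tori and simple modules}\label{sec:known}

We recall the two cases which are known.

Let $G$ be a torus. Take a basis of the lattice of linear relations among $\lambda_1,\dots,\lambda_r$ as the columns of a matrix. Its rows $b_1,\dots,b_r\in\bZ^m$ form the \emph{Gale dual} of $A$. We call $A$ \emph{balanced} if all $b_i$ are non zero and $\sum_{b_i\in\ell}b_i=0$ for every line $\ell$ through the origin. Since our weights are distinct, \cite[Theorems 3.8 and 4.4]{BDR} say that $X_A$ is self-dual if and only if $A$ is balanced.

Let $V$ be simple and $X\subsetneq\bP(V)$ the closed orbit. By \cite{KM,Sn} (see also \cite{Te}), $\dim X^*=\dim X$ if and only if $X$ is a smooth quadric, a Segre variety $\bP^1\times\bP^m$, the Grassmannian $\Gr(2,5)\subset\bP^9$, or the spinor tenfold $\bS_{10}\subset\bP^{15}$. All of these are self-dual.

\subsection{Two reductions}

We call a simple factor $S$ of $G$ \emph{removable} if there is a non trivial $S$-module $M$, with $S$ transitive on $\bP(M)$, such that every $\lambda_i$ restricts on $S$ to a multiple of the highest weight of $M$. For instance, every factor $\SL_2$ is removable.

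\begin{lemma}\label{lem:remove}
Every $X_A$ is equal to some $X_{A'}$, for a group without removable factors.
\end{lemma}

\begin{proof}
Let $G=S\times G'$ with $S$ removable. Then $S$ acts on $M$ as $\SL(M)$ or $\operatorname{Sp}(M)$. So it is transitive on $M\setminus0$, and the symmetric powers of $M$ are simple. Thus $V_i=\Sym^{d_i}M\otimes V_i'$, where $V_i'$ is a simple $G'$-module with highest weight vector $v_i'$. The cone $\hX_A$ is the closure of the set of vectors
\[
\sum_iw^{d_i}\otimes g'v_i',\qquad w\in M,\ g'\in G'.
\]
The closure does not change if $w$ runs only over the dense orbit of a maximal torus of $\GL(M)$. Hence we can replace $S$ by this torus. We conclude by induction on the number of simple factors.
\end{proof}

For $I\subset\{1,\dots,r\}$ let $P_I$ be the common stabilizer of the points $[v_j]$, $j\in I$.

\begin{lemma}\label{lem:conormal}
Assume that $X_A$ is self-dual, and let $i\notin I$.
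\begin{enumerate}
\item Each $\xi\in(\fg v)^\perp$ is fixed by some maximal unipotent subgroup of $G$.
\item Each linear form on $V_i$ which vanishes on $\fp_Iv_i$ is the $i$-th component of some $\xi\in(\fg v)^\perp$ whose components outside $I\cup\{i\}$ are zero.
\item $X_i$ contains a projective subspace of dimension $\dim V_i-2-\dim P_I[v_i]$.
\item Either $X_i=\bP(V_i)$ or $\dim X_i^*=\dim X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X_A^*$ is non degenerate, $X_A$ is not a cone. By Theorem~\ref{thm:equiv} we have $(\fg v)^\perp\subset\hX_A^*=\overline{G\xi_p}$. The set $G\cdot(V^\vee)^U$ contains $\xi_p$, and it is closed because $(V^\vee)^U$ is $B$-stable. This proves (1).

Let $v'=v_i+\sum_{j\in I}v_j$. Then $\fg v'\cap V_i\subset\fp_Iv_i$. So a form as in (2) extends to a form on $V_i\oplus\bigoplus_{j\in I}V_j$ which vanishes on $\fg v'$. Extending it by zero proves (2).

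By (1) and (2), $\bP((\fp_Iv_i)^\perp)$ lies in the closed orbit of $\bP(V_i^\vee)$, which is projectively equivalent to $X_i$. This is (3). For $I=\emptyset$ it shows that $X_i^*$ is empty or equal to that closed orbit, which gives (4).
\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:factor}
Assume that $X_A$ is self-dual and that $G$ has no removable factor. Let $S$ be a simple factor, and $A_S\subset A$ the set of weights which are non trivial on $S$. Then $X_A=\opJ(X_{A_S},X_{A\setminus A_S})$, and $X_{A_S}$ is a smooth quadric, $\Gr(2,5)$ or $\bS_{10}$.
\end{proposition}

\begin{proof}
As $G$ has no factor $\SL_2$, it cannot act transitively on $\bP^1$ or on $\bP^1\times\bP^m$. By Lemma~\ref{lem:conormal}(4) and Subsection~\ref{sec:known}, each $X_i$ is then $\bP(V_i)$, a quadric of dimension at least $3$, $\Gr(2,5)$ or $\bS_{10}$. In all cases the hyperplane class generates the Picard group. Hence every $\lambda_i\in A_S$ is trivial on the other simple factors, and its restriction $\mu_i$ to $S$ is fundamental.

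By \cite{De}, $S$ maps onto $\operatorname{Aut}^0X_i$ unless $(S,\mu_i)$ is $(C_m,\omega_1)$, $(B_m,\omega_m)$ or $(G_2,\omega_1)$. In these cases $X_i$ is $\bP^{2m-1}$, the spinor variety of $D_{m+1}$, or a quadric of dimension $5$. The possible values of $\mu_i$ are therefore:
\begin{itemize}
\item in type $A_m$: $\omega_1$ and $\omega_m$, and all $\omega_j$ if $m\le4$;
\item in type $B_m$, $m\ge2$: $\omega_1$, and also $\omega_m$ if $m\le4$;
\item in type $D_m$, $m\ge4$: $\omega_1$, and also $\omega_{m-1},\omega_m$ if $m\le5$;
\item in types $C_m$, $m\ge3$, and $G_2$: only $\omega_1$.
\end{itemize}

We claim that the $\mu_i$ are distinct. Suppose that $\mu_1=\mu_2$. By Lemma~\ref{lem:conormal}(3) with $i=1$ and $I=\{2\}$, the variety $X_1$ contains a hyperplane, so $X_1=\bP(V_1)$. As $S$ is not removable, there is a third weight in $A_S$, say with $\mu_3\ne\mu_1$. Identify $V_1$ and $V_2$ as $S$-modules, with $v_1=v_2$. The orbit $P_{\{3\}}[v_1]$ is closed and does not contain the lowest weight line, whose weight differs from $\mu_1$ by a combination involving all the simple roots of $S$. Hence $\fp_{\{3\}}v_1\neq V_1$. By Lemma~\ref{lem:conormal}(2), $(\fg v)^\perp$ contains a form $(\alpha,0,\alpha',0,\dots)$ with $\alpha\ne0$. It also contains $(\beta,-\beta,0,\dots)$ whenever $\beta(v_1)=0$. Since $\dim V_1\ge3$, we can choose such a $\beta$ independent of $\alpha$. The sum of the two forms has linearly independent components $\alpha+\beta$ and $-\beta$. But a maximal unipotent subgroup fixes only one line in $V_1^\vee$. This contradicts Lemma~\ref{lem:conormal}(1) and proves the claim.

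Next, Lemma~\ref{lem:conormal}(3) excludes the combinations in the following table. Here $e=\dim V_i-2-\dim P_I[v_i]$, and $l$ is the largest dimension of a projective subspace of $X_i$. In each row $e>l$.
\[
\begin{array}{c|c|c|c|c|c|c}
S&\mu_i&\mu_j,\ j\in I&\dim V_i&\dim P_I[v_i]&e&l\\ \hline
A_3&\omega_2&\omega_1,\omega_3&6&1&3&2\\
A_4&\omega_2&\omega_1&10&3&5&3\\
A_4&\omega_2&\omega_3&10&2&6&3\\
A_4&\omega_2&\omega_4&10&4&4&3\\
B_m&\omega_1&\omega_m&2m+1&m-1&m&m-1\\
D_4&\omega_1&\omega_3,\omega_4&8&2&4&3\\
D_5&\omega_5&\omega_1&16&6&8&4\\
D_5&\omega_5&\omega_4&16&4&10&4
\end{array}
\]

If $A_S=\{\lambda_i\}$, then $X_{A_S}=X_i$. This is not $\bP(V_i)$, because $S$ is not removable. Otherwise, up to diagram automorphisms, only the pairs
\[
(A_m;\omega_1,\omega_m),\qquad(A_3;\omega_1,\omega_2),\qquad(D_4;\omega_3,\omega_4)
\]
are left. The corresponding varieties $X_{A_S}$ are identified in \cite[Section 1.3]{Pa}. They are, respectively, the smooth quadric in $\bP^{2m+1}$, $\Gr(2,5)\subset\bP^9$ and $\bS_{10}\subset\bP^{15}$.

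Finally, write $v=v'+v''$, where $v'$ is the sum of the $v_i$ with $\lambda_i\in A_S$. The $\mu_i$ are linearly independent, so the maximal torus of $S$ rescales these $v_i$ independently. The other factors of $G$ act on each of them by scalars. Hence $Sv'=Gv'$. Since $S$ acts trivially on the remaining $V_i$, we get $Gv=Gv'\times Gv''$. So $X_A$ is the asserted join.
\end{proof}

\begin{theorem}\label{thm:list}
A horospherical variety $X\subset\bP^N$, in any embedding, is self-dual if and only if it is projectively equivalent to a join of varieties from the following list, with repetitions allowed:
\begin{enumerate}
\item linear subspaces $\bP^{h-1}\subset\bP^{2h-1}$;
\item toric varieties $X_A$, where $A$ is a balanced configuration of characters;
\item smooth quadric hypersurfaces;
\item the Grassmannian $\Gr(2,5)\subset\bP^9$;
\item the spinor variety $\bS_{10}\subset\bP^{15}$.
\end{enumerate}
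If $X$ is toric, only factors of types $(1)$ and $(2)$ are needed.
\end{theorem}

\begin{proof}
These joins are self-dual by \eqref{eq:join}. Conversely, let $X$ be self-dual and non linear. By the proof of Theorem~\ref{thm:main}, $X=\opJ(\Lambda_h,X_A)$ with $X_A$ self-dual, and the group is a torus if $X$ is toric. By Lemma~\ref{lem:remove} we may assume that no factor is removable.

Applying Proposition~\ref{prop:factor} to each simple factor, we write $X_A$ as a join of varieties of types (3)--(5) and of $X_{A'}$. Here $A'$ is the set of weights which are trivial on all simple factors. If $A'$ is not empty, then $X_{A'}$ is toric and not a cone, and $\dim X_{A'}^*=\dim X_{A'}$ by \eqref{eq:join}. So $X_{A'}$ is self-dual, and $A'$ is balanced.
\end{proof}

\section{Toric varieties in positive characteristic}\label{sec:charp}

In this section $\bk$ has any characteristic. Formula \eqref{eq:join} remains true, but reflexivity can fail. By the Monge--Segre--Wallace criterion, $X$ is reflexive if and only if the projection from its conormal variety onto $X^*$ is separable. In that case the facts recalled in Subsection~\ref{sec:dual} hold for $X$ \cite{Kl}.

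Let $A$ be a configuration of characters with Gale dual $b_1,\dots,b_r\in\bZ^m$, and let $\bar b_i$ be the image of $b_i$ in $\bk^m$. We call $A$ \emph{balanced over $\bk$} if all $\bar b_i$ are non zero and, for every line $\ell\subset\bk^m$ through the origin,
\[
\sum_{\bar b_i\in\ell}b_i=0\quad\text{in }\bZ^m.
\]

\begin{theorem}\label{thm:charp}
Let $X\subset\bP^N$ be a non linear toric variety which is normal or equivariantly embedded. Then $c(X^*)\le c(X)$, and the following are equivalent.
\begin{enumerate}
\item $X$ is self-dual.
\item $X$ satisfies \eqref{eq:D}.
\item $X$ is projectively equivalent to $\opJ(\Lambda_h,X_A)$, with $h\ge0$ and $A$ balanced over~$\bk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $X\subset\bP(E)$ is non degenerate. For a torus, the construction of $(X_A,\pi)$, Lemma~\ref{lem:transv} and the normal case of Proposition~\ref{prop:secant} do not depend on the characteristic. If the embedding is equivariant we take $\pi=\operatorname{id}$. In both cases $X_A\to X$ is an isomorphism and $\Sigma\cap\ker\pi=0$. We replace $T$ by its image in $\GL(V)$, so that $T_x\hX_A=\ft x$ for $x\in Tv$.

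Define $E_0$ as the annihilator of $\hX^*$, and put $h=\dim E_0$. Then \eqref{eq:c} holds. Let $(\pi y,\xi)$, with $y\in Tv$, be a general point of the conormal variety of $\hX$, and let $\eta=\xi\circ\pi$. As before, $\pi(V_\eta)\subset E_0$. Near this point, the scheme theoretic fiber of the conormal variety over $\xi$ is $Tv\cap\Pi_\eta$, with tangent space $K=\ft y\cap\Pi_\eta$. So $\dim K\ge\delta+1$, with equality if and only if $X$ is reflexive.

Take $x$ as in Lemma~\ref{lem:transv} for $\eta$. Since $\pi$ is injective on $\ft y$, we have $\dim(K\cap\ft x)\le h$. The space $\ft x+\ft y$ is the image of the differential of the addition map $Tv\times Tv\to V$. So its dimension is at most $\dim\Sigma\le N+1$. Therefore
\[
c(X^*)=\delta+1-h\le\dim K-h\le\dim(K+\ft x)-(n+1)\le N-n=c(X).
\]
If equality holds, then $X$ is reflexive. The proofs of Lemma~\ref{lem:model}(3) and Proposition~\ref{prop:rigid} now apply without change, and $\pi$ is an isomorphism.

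For arbitrary $X$ we apply this to $X\subset\langle X\rangle$. We get the inequality. We also get, as in the proof of Theorem~\ref{thm:main}, that (2) implies $X=\opJ(\Lambda_h,X_A)$, where $X_A^*$ is non degenerate and $\dim X_A^*=\dim X_A$. It remains to show that these two conditions hold exactly when $A$ is balanced over $\bk$, and that $X_A$ is then self-dual. We follow \cite[Remark 4.3]{BDR}.

We may assume that $A$ generates the character lattice of $T$. Then $\hX_A^*=\overline{T\cR}$, where
\[
\cR=(\ft v)^\perp=\bigl\{(\langle s,\bar b_1\rangle,\dots,\langle s,\bar b_r\rangle):s\in\bk^m\bigr\}.
\]
So $X_A^*$ is non degenerate if and only if all $\bar b_i$ are non zero. In that case $\hX_A^*$ contains the orbit closure of any point of $\cR\cap(\bk^*)^r$, which is a linear copy of $\hX_A$. The dimensions agree if and only if $\cR\cap(\bk^*)^r$ lies in a single orbit, and then $X_A$ is self-dual. This happens if and only if $\prod_i\langle s,\bar b_i\rangle^{u_i}$ is independent of $s$, for every integer relation $u$ among the $\lambda_i$. By unique factorization, this means that $\sum_{\bar b_i\in\ell}u_i=0$ for all $u$ and $\ell$, which is the required condition.
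\end{proof}

\section{Examples}\label{sec:examples}

We close with the examples which mark the limits of our results.

\begin{example}
The exception in Theorem~\ref{thm:main} does occur. A plane nodal cubic is $\bP^1$ with the points $0$ and $\infty$ identified, so it is toric. It satisfies \eqref{eq:D}, and its dual is a quartic.

Equality cannot be relaxed in the second part of Theorem~\ref{thm:ineq}. A general projection of the rational normal quartic to $\bP^3$ is a smooth toric curve with $c(X)-c(X^*)=1$, and it has only finitely many linear automorphisms.
\end{example}

\begin{example}
\emph{Spherical varieties.} Let $X_1\subset\bP^4$ be the rational normal quartic and $X_2\subset\bP^5$ the cubic hypersurface of singular plane conics. The join $X=\opJ(X_1,X_2)\subset\bP^{10}$ is normal and equivariantly embedded, and a Borel subgroup of $\GL_2\times\GL_3$ has a dense orbit in it. Its dual is the join of the discriminant of binary quartics with the Veronese surface. Both $X$ and $X^*$ are non degenerate of dimension $6$. Their degrees are $4\cdot3=12$ and $6\cdot4=24$, so $X$ is not self-dual. The inequality of Theorem~\ref{thm:ineq} already fails for $X_2$.
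\end{example}

\begin{example}
\emph{Complexity one.} Let $X$ be the join of a smooth plane cubic with a self-dual toric variety $X_A$. A torus acts linearly on $X$ with orbits of codimension one, and $X$ satisfies \eqref{eq:D}. But $\deg X^*=2\deg X$.
\end{example}

\begin{example}\label{ex:char2}
\emph{A non normal toric surface in characteristic $2$.} Let $Y\subset\bP^5$ be the toric surface with points
\[
[y_0:\dots:y_5]=[as^3:as^2t:ast^2:at^3:bs^2:bt^2],
\]
and let $X\subset\bP^4$ be its image under $[y_0+y_3:y_1:y_2:y_4:y_5]$. The relations $y_3y_4=y_1y_5$ and $y_0y_5=y_2y_4$ show that $Y\to X$ is an isomorphism outside the twisted cubic $y_4=y_5=0$. Along this cubic $Y$ is smooth and the map is an immersion. It identifies only the two torus fixed points of the cubic, and the images of their tangent planes meet in one point. So $X$ is obtained by gluing two fixed points of $Y$ transversally, and the torus acts on $X$.

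In characteristic $2$, the tangent space to $\hX$ at a general point with $s=1$ is spanned by
\[
(1+t^3,t,t^2,0,0),\qquad(t^2,1,0,0,0),\qquad(0,0,0,1,t^2).
\]
Putting $u=t^2$, we see that $X^*$ is the smooth cubic scroll with points $[\alpha u:\alpha u^2:\alpha:\beta u:\beta]$. Thus $X$ satisfies \eqref{eq:D}. Being singular, it is not self-dual.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDR} M.~Bourel, A.~Dickenstein, A.~Rittatore, \emph{Self-dual projective toric varieties}, J. Lond. Math. Soc. (2) 84 (2011), 514--540. arXiv:0805.3259.

\bibitem{CD} E.~Cattani, A.~Dickenstein, \emph{Non-splitting flags, iterated circuits, $\underline\sigma$-matrices, and Cayley configurations}, Vietnam J. Math. 50 (2022). arXiv:2105.00302.

\bibitem{De} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem{DFS} A.~Dickenstein, E.M.~Feichtner, B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.

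\bibitem{DP} A.~Dickenstein, R.~Piene, \emph{Higher order selfdual toric varieties}, Ann. Mat. Pura Appl. (4) 196 (2017). arXiv:1609.05189.

\bibitem{Ein} L.~Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. 86 (1986), 63--74.

\bibitem{Fe} T.~Fedorov, \emph{On smooth projective varieties with positive duality defect}, arXiv:2611.34498.

\bibitem{FL} W.~Fulton, R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, in: Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem{FI} K.~Furukawa, A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. 23 (2021). arXiv:1605.05801.

\bibitem{Kl} S.L.~Kleiman, \emph{Tangency and duality}, in: CMS Conf. Proc. 6, Amer. Math. Soc., 1986, 163--225.

\bibitem{KKLV} F.~Knop, H.~Kraft, D.~Luna, T.~Vust, \emph{Local properties of algebraic group actions}, in: DMV Sem. 13, Birkh\"auser, 1989, 63--75.

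\bibitem{KM} F.~Knop, G.~Menzel, \emph{Duale Variet\"aten von Fahnenvariet\"aten}, Comment. Math. Helv. 62 (1987), 38--61.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Pa} B.~Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. 344 (2009), 963--987. arXiv:0801.3534.

\bibitem{Po} V.L.~Popov, \emph{Contractions of actions of reductive algebraic groups}, Math. USSR-Sb. 58 (1987), 311--335.

\bibitem{PT} V.L.~Popov, E.A.~Tevelev, \emph{Self-dual projective algebraic varieties associated with symmetric spaces}, in: Encyclopaedia Math. Sci. 132, Springer, 2004, 131--167.

\bibitem{Se} F.~Selyanin, \emph{Dual defects of lattice configurations: non-splitting flags and optimal Cayley decompositions}, arXiv:2612.36951.

\bibitem{Sn} D.M.~Snow, \emph{The nef value and defect of homogeneous line bundles}, Trans. Amer. Math. Soc. 340 (1993), 227--241.

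\bibitem{Te} E.A.~Tevelev, \emph{Projective duality and homogeneous spaces}, Encyclopaedia Math. Sci. 133, Springer, 2005.

\bibitem{VP} E.B.~Vinberg, V.L.~Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. 6 (1972), 743--758.

\bibitem{Za} F.L.~Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
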